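\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathcal K}}\newcommand{\dR}{d_{\mathcal R}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\jj}{j}
\DeclareMathOperator{\tj}{tj}\DeclareMathOperator{\In}{in}

\begin{document}

\title{Optimal Determinacy Bounds for Hypersurface Singularities in Arbitrary Characteristic}
\author{Claude}
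\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the contact determinacy of an isolated hypersurface singularity
$f\in K[[x_1,\dots,x_n]]$ in terms of $n$, its order $o\ge3$ and its Tjurina
number $\tau$. The bound is the same in every characteristic. Apart from plane
triple points, it is attained for every triple $(n,o,\tau)$ that occurs in
characteristic zero. For plane curves with $o\ge6$ it reads
$\tau-\lceil(o-2)(3o-2)/4\rceil$, in place of the known bound $2\tau-o+2$.
We also prove a corresponding bound for the right determinacy. This one depends
on the characteristic, and under coprimality conditions it is optimal up to an
additive constant $3$.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $K$ of characteristic $p\ge0$ and an integer
$n\ge2$. We write $R=K[[x_1,\dots,x_n]]$, $\m$ for its maximal ideal, and
$S=K[x_1,\dots,x_n]$ with the standard grading. Two series $f,g$ are
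\emph{right equivalent} if $g=\varphi(f)$ for an automorphism $\varphi$ of $R$, and
\emph{contact equivalent} if $g=u\varphi(f)$ with a unit $u$. The \emph{Milnor
number} $\mu(f)$ and the \emph{Tjurina number} $\tau(f)$ are the colengths of
$\jj(f)=\langle f_{x_1},\dots,f_{x_n}\rangle$ and $\tj(f)=\langle f\rangle+\jj(f)$.
The series $f$ is \emph{$k$-determined} if it is equivalent to every element of
$f+\m^{k+1}$. We denote the least such $k$ by $\dR(f)$ for right equivalence and by
$\dK(f)$ for contact equivalence. The order of $f$ is denoted by $o$.

In characteristic zero one has $\dR\le\mu+1$ and $\dK\le\tau+1$ (see \cite{GLS}).
In arbitrary characteristic Boubakri, Greuel and Markwig \cite{BGM}, improving on
Greuel and Kr\"oning \cite{GK}, proved that $f$ is right, respectively contact,
$(2k-o+2)$-determined as soon as $\m^{k+2}$ lies in $\m^2\jj(f)$, respectively in
$\m f+\m^2\jj(f)$. They deduced
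\begin{equation}\label{eq:bgm}
\dR(f)\le2\mu(f)-o+2,\qquad \dK(f)\le2\tau(f)-o+2 .
\end{equation}
These are the general bounds recorded in the recent survey \cite{Gre}. Kerner
\cite{Ker} showed that the criteria of characteristic zero remain valid when $p$ is
large compared with $k$. Nguyen \cite{Ngu} computed $\dR$ in one variable, and
Svoray \cite{Svo} bounded it in terms of $p$ and the modality. The basic difficulty
is that orbit maps can be inseparable (see \cite{GP}).

We ask for the best bounds in terms of $n$ and the data in \eqref{eq:bgm}. Put
\begin{equation}\label{eq:numbers}
\begin{gathered}
\sigma=n(o-2),\qquad \sum_\nu h_\nu t^\nu=(1+t+\dots+t^{o-2})^n,\\
r=\max\Big\{o,\Big\lfloor\frac{\sigma+o}2\Big\rfloor\Big\},\qquad
\tau_0=h_{r-o}+h_{r-o+1}+\dots+h_r .
\end{gathered}
\end{equation}
Over $\mathbb C$, the number $\tau_0$ is the least Tjurina number of a series of
order $o$; see Hu, Yau, Yu and Zuo \cite{HYYZ} and the earlier work quoted there.
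Our main result (Theorem~\ref{thm:contact}) is that for $o\ge3$ and every $p$
\[
\dK(f)\le\tau(f)-\tau_0+\max\{r,o+1\}.
\]
If $(n,o)\ne(2,3)$, equality occurs for every value $\tau\ge\tau_0$ when $p=0$, and
also when $p>\sigma$ and $p\nmid\tau-\tau_0+1$ (Theorem~\ref{thm:sharpK}). Thus the
optimal bound of characteristic zero holds unchanged in every characteristic. We do
not claim that it is attained for each small $p$. We also refine the contact
criterion of \cite{BGM}, for all $o\ge2$.

For right equivalence we put $e=\mu(f)-(o-1)^n$ and show in
Theorem~\ref{thm:right} that
\[
\dR(f)\le e+\max\Big\{\sigma,\ o,\ o-1+\Big\lceil\frac e{p-1}\Big\rceil\Big\}.
\]
Over $\mathbb C$ the case $e=0$ is classical (see \cite{CCG}). Let $o\ge3$, $e\ge1$
and $p\nmid2o(o+e)$. Then the bound is attained if one of the first two entries is
maximal, and otherwise it exceeds the optimum by at most $3$
(Theorem~\ref{thm:sharpR}).

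For the contact bound we replace the tangent image by the ideal that comes from
\emph{integrable} operators preserving a curvilinear subscheme. Its colength is
estimated by deforming $f$ to a cone with one singular line, and a suitable
subscheme is found by a fixed point argument. Integrability is meant as in
\cite{Mat}. The use of closed orbits of unipotent groups is due to Bruce, du
Plessis and Wall \cite{BPW}. From \cite{BGM} we use only that finiteness of $\mu$,
respectively $\tau$, implies finite determinacy.

\section{Contact determinacy}

\begin{theorem}\label{thm:contact}
Let $f\in\m^2$ have order $o$ and $\tau(f)<\infty$.
\begin{enumerate}
\item[(a)] If $o\ge3$, then $\dK(f)\le\tau(f)-\tau_0+\max\{r,o+1\}$, with $r$ and
$\tau_0$ as in \eqref{eq:numbers}.
\item[(b)] If $H$ is the Hilbert function of $R/(\m f+\m^2\jj(f))$, then
\[\dK(f)\le o+\sum_{\nu>o}\min\{2,H(\nu)\}.\]
\end{enumerate}
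\end{theorem}

The proof needs some notation. Let $\cD$ be the $R$-module of operators $D=a+\xi$
with $a\in R$ and $\xi\in\bigoplus_jR\,\partial_{x_j}$, so that $\cD f=\tj(f)$. Let
$\fg_k\subset\cD$ be given by $a\in\m^k$ and $\xi(\m)\subseteq\m^{k+1}$. Then
$[\fg_k,\fg_l]\subseteq\fg_{k+l}$.

An \emph{arc} is an operator $\gamma_t\colon g\mapsto u\cdot g(\varphi_1,\dots,\varphi_n)$
with $u\in1+t\m[[t]]$ and $\varphi_j\in x_j+t\m^2[[t]]$. It expands as
$\gamma_t=1+\sum_{k\ge1}t^kD_k$, and we call $D_1\in\fg_1$ its \emph{velocity}. The
arc \emph{preserves} an ideal if all $D_k$ do. For $c\in R$, replacing $t$ by $ct$ in
$u$ and in the $\varphi_j$ gives the arc
\begin{equation}\label{eq:subst}
\gamma_{ct}=1+\sum_{k\ge1}t^kc^kD_k .
\end{equation}
Let $\fa$ be an $\m$-primary ideal, and let $V$ be built from $\fa$ and $\m$ by sums,
products and intersections. An arc that preserves $\fa$ then preserves $V$. We write
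$\fh(\fa,V)$ for the set of velocities of arcs that preserve $\fa$ and satisfy
$\gamma_tf-f\in V[[t]]$.

\begin{lemma}\label{lem:arcs}
\leavevmode
\begin{enumerate}
\item[(a)] $\fh(\fa,V)$ is an $R$-module and a Lie algebra. Its codimension in $\cD$
is finite and lower semicontinuous in $f$.
\item[(b)] If $\tau(f)<\infty$ and $\fh(\fa,V)f=V$, then every element of $f+V$ is
contact equivalent to $f$. The same holds for right equivalence if $\mu(f)<\infty$
and only arcs with $u=1$ are allowed.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N$ with $\m^N\subseteq\fa\cap V$, in (b) larger than the determinacy of $f$.
The operators $u\varphi$ with $u\equiv1\bmod\m$ and $\varphi\equiv\mathrm{id}\bmod\m^2$
induce a unipotent algebraic subgroup of $\mathrm{GL}(R/\m^N)$. Preserving $\fa$ and
fixing $f$ modulo $V$ defines a closed subgroup scheme. Let $\Gamma$ be its
reduction. Since $K[[t]]$ is reduced and $\Gamma$ is smooth, $\fh(\fa,V)$ is the
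preimage of $\operatorname{Lie}\Gamma$ in $\fg_1$. Now (a) follows from
\eqref{eq:subst} and the upper semicontinuity of $\dim\Gamma$.

In (b) the orbit $\Gamma f$ lies in the affine space $f+V/\m^N$ and has the same
tangent space. Orbits of unipotent groups on affine varieties are closed, so the two
coincide.
\end{proof}

Up to Proposition~\ref{prop:criterion} let $r\ge o$ be an arbitrary integer, and put
$i=r-o$. Let $\theta=\sum_jx_j\partial_{x_j}-o$, and set
\[
\fn=\fg_{i+1}+\m^i\theta\quad\text{if }i\ge1,\qquad \fn=\fg_1\quad\text{if }i=0 .
\]
A coordinate change alters $\theta$ by an element of $\fg_1$, so $\fn$ is intrinsic.
We have $[\fg_1,\fn]\subseteq\fn$ and $\fn\,\m^o\subseteq\m^{r+1}$.

An ideal $\fa$ is \emph{curvilinear} if in suitable coordinates $x,y_1,\dots,y_{n-1}$
it equals $\fp+\langle x^{w+1}\rangle$, where $\fp=\langle y_1,\dots,y_{n-1}\rangle$
and $w=w(\fa)\ge0$. In such coordinates put
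\[
v(g)=\ord g(x,0),\qquad \delta(a+\xi)=\min_jv(\xi(y_j)).
\]
Then $\fa\m^k=\{g\in\m^{k+1}\mid v(g)\ge k+w+1\}$, and $D\in\fg_1$ preserves $\fa$ if
and only if $\delta(D)\ge w+1$.

We call a curvilinear $\fa$ \emph{admissible} for $f$ if $\fn f\subseteq\fa\m^r$. The
operators $x^{i+1}$ and $x^{i+2}\partial_{y_j}$ then show that $v(f)\ge o+w$ and
$v(f_{y_j})\ge o+w-1$. This means
\begin{equation}\label{eq:W}
f\in W_\fa:=\fa^2\m^{o-2}+\m^{o+w}=\fp^2\m^{o-2}+\m^{o+w}.
\end{equation}
For admissible $\fa$ we define
\[
\fh_\fa=\fh(\fa,\fa\m^r),\qquad\fe_\fa=\fh_\fa+\fn,\qquad E_\fa=\fe_\fa f\subseteq\fa\m^r .
\]
Here $\fe_\fa$ is an $R$-module and a Lie algebra, and $E_\fa$ is an ideal of finite
colength. The ideal $\m$ is admissible. If $\fb$ is admissible and
$\fb\subseteq\fa\subseteq\m$, then $\fa=\fb+\m^{w(\fa)+1}$ is admissible and
$E_\fb\subseteq E_\fa$.

\begin{lemma}\label{lem:high}
If $\fa$ is admissible for a series $f\in\m^o$, then
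\[\fh_\fa\cap\fn=\{D\in\fn\mid\delta(D)\ge w+1\}.\]
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $D=a+\xi\in\fn$ with $\delta(D)\ge w+1$. The
arc with $u=1+ta$ and $\varphi_j=x_j+t\xi(x_j)$, in the coordinates $x,y$, preserves
$\fa$. Admissibility gives $Df\in\fa\m^r$. For $k\ge2$ the operator $D_k$ raises
orders by at least $2\max\{i,1\}\ge i+1$. Hence $D_kf\in\m^{r+1}$ and
$D_k\m^{o+w}\subseteq\m^{r+w+1}$. Every element of $\fn$ has $\delta\ge i+2$, so for
$g\in\fp^2\m^{o-2}$
\[
v(D_kg)\ge o-2+2\delta(D)\ge o-2+(w+1)+(i+2)=r+w+1 .
\]
By \eqref{eq:W} we get $D_kf\in\fa\m^r$.
\end{proof}

For an ideal $E\subseteq\m^{r+1}$ of finite colength put
$\|E\|=\sum_{\nu>r}\min\{2,H(\nu)\}$, where $H$ is the Hilbert function of $R/E$.

\begin{lemma}\label{lem:fix}
Suppose that $\|E_\fa\|\le\eps$ for all admissible $\fa$. Then there are an admissible
$\fa$ and an integer $\ell\ge0$ such that, with $s=r+1+\ell$,
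\[
w(\fa)+2\ell\le\eps\qquad\text{and}\qquad\m(E_\fa\cap\m^s)=\fa\m^s .
\]
\end{lemma}
\begin{proof}
Say that $(\fb,\ell)$ \emph{fits} $E$ if $\fb$ is admissible, $w(\fb)+2\ell\le\eps$, and
$\fb\m^s\subseteq\m(E\cap\m^s)$ for $s=r+1+\ell$. This inclusion persists when $s$ or
$E$ is enlarged.

\emph{Step 1. Every $E=E_\fa$ is fitted by some pair.} Let $s=r+1+\ell$ be the least
degree above $r$ with $H(s)\le1$, and put $E'=E\cap\m^s$. We claim that
$\m E'=\fb\m^s$ for a curvilinear $\fb$. If $\m E'=\m^{s+1}$, take $\fb=\m$.

Otherwise let $U\subseteq S_s$ be the space of degree $s$ parts of $E'$; it has
codimension at most one. By Nakayama's lemma, some non-zero linear functional on
$S_{s+1}$ kills $S_1U$. The induced pairing $S_1\times S_s\to K$ has rank one. Choose
linear coordinates such that $y_1,\dots,y_{n-1}$ span its left kernel. The functional
is then a multiple of the coefficient of $x^{s+1}$, and so $U=\fp\cap S_s$. It follows
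that $\m^{s+1}/\m E'$ is spanned by powers of $x$, and that
$x^sy_j\equiv x^sc_j(x)$ modulo $\m E'$ with $\ord c_j\ge2$.

Replace $y_j$ by $y_j-c_j(x)$. Then $x^s\fp\subseteq\m E'$, and hence
$\fp\m^{s+1}\subseteq\m E'$. From $\fp\m^{s-1}\subseteq E'+\m^{s+1}$ we get
$\fp^2\m^{s-1}\subseteq\m E'$. Altogether
$\fp\m^s\subseteq\m E'\subseteq\m^{s+1}$, which proves the claim.

Let $\lambda$ be the number of degrees $\nu\ge s$ with $H(\nu)\ne0$. Then
$\m^{s+\lambda}\subseteq E'$, so $w(\fb)\le\lambda\le\|E\|-2\ell$. Moreover
$\m^{\ell+1}E\subseteq\m E'=\fb\m^s$ gives $\fn f\subseteq E\subseteq\fb\m^r$. Thus
$\fb$ is admissible and $(\fb,\ell)$ fits $E$.

\emph{Step 2. Some $(\fa,\ell)$ fits $E_\fa$.} Consider the admissible $\fa$ for which
$E_\fa$ is fitted by a pair $(\fb,\ell_1)$ with $\fb\subseteq\fa$. By Step 1 the ideal
$\m$ is one of them, and they all have $w(\fa)\le\eps$. Choose one with $w=w(\fa)$
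maximal. We may assume $\fb\ne\fa$.

Use coordinates adapted to $\fb$, and put $\fa'=\fp+\langle x^{w+2}\rangle\supseteq\fb$.
By Step 1 some $(\fc,\ell_2)$ fits $E_{\fa'}$, and hence $E_\fa$. By maximality
$\fc\not\subseteq\fa'$. Therefore $\fb+\fc=\fp+\langle x^{k+1}\rangle$ with
$k\le\min\{w,w(\fc)\}$. Put
\[
\ell=\max\{\ell_1,\ell_2+k-w\},\quad s=r+1+\ell,\quad s^*=r+1+\max\{\ell_1,\ell_2\}.
\]
We have $w+2\ell_1\le\eps$ and $w+2(\ell_2+k-w)\le k+2\ell_2\le\eps$, so
$w+2\ell\le\eps$. Since $s^*\ge s$, the ideal $\m(E_\fa\cap\m^s)$ contains $\fb\m^s$
and $(\fb+\fc)\m^{s^*}$. Since $s^*+k\le s+w$, it therefore contains $\fp\m^s$ and
$x^{s+w+1}$. So $(\fa,\ell)$ fits $E_\fa$.

\emph{Step 3.} Among the pairs $(\fa,\ell)$ that fit $E_\fa$ take one with $w(\fa)$
minimal. The ideal $\m(E_\fa\cap\m^s)$ lies between $\fa\m^s$ and $\m^{s+1}$, so it
equals $\tilde\fa\m^s$ with $\fa\subseteq\tilde\fa\subseteq\m$. Then $(\tilde\fa,\ell)$
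fits $E_{\tilde\fa}\supseteq E_\fa$, and minimality gives $\tilde\fa=\fa$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\|E_\fa\|\le\eps$ for all admissible $\fa$, then $\dK(f)\le r+\eps$.
\end{proposition}
\begin{proof}
Take $\fa,\ell,s$ from Lemma~\ref{lem:fix} and drop the index $\fa$. Put
$V=W\cap\fa\m^r\supseteq\m^{r+w+1}$. The arcs that define $\fh$ preserve $W$, so by
\eqref{eq:W} they satisfy $\gamma_tf-f\in V[[t]]$. By Lemma~\ref{lem:high},
\begin{equation}\label{eq:split}
\fe=\fh+\sum_jx^{i+2}K[[x]]\,\partial_{y_j},\qquad
\m\fe=\m\fh+\sum_jx^{i+3}K[[x]]\,\partial_{y_j},
\end{equation}
where the second equality uses $x^{i+1}\fp\,\partial_{y_j}\subseteq\fh$.

The set $\fe'=\{D\in\fe\mid Df\in\m^s\}$ is an $R$-module and a Lie algebra. The ideal
$E'=\fe'f$ satisfies $\m E'=\fa\m^s\supseteq\m^{\ell+1}V$. We claim:
\begin{equation}\label{eq:claim}
D\in\m\fe',\quad Df\in\m^{\ell+1}V\quad\Longrightarrow\quad\delta(D)\ge w+2 .
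\end{equation}
Put $g=Df$. Then $\fh g\subseteq\fa\m^s$. Also $g\in\fp^2+\m^{o+w+\ell+1}$, so
$v(x^{i+2}g_{y_j})\ge s+w+1$. By \eqref{eq:split} we obtain
$\fe g\subseteq\fa\m^s=\m E'$. For $D'\in\fe'$ we have $[D,D']\in\m\fe'$, and hence
\[
D(D'f)=[D,D']f+D'g\in\m E' .
\]
So $DE'\subseteq\m E'$, and the Leibniz rule gives $D(\m E')\subseteq\m^2E'$. That is,
$D(\fa\m^s)\subseteq\fa\m^{s+1}$. Applying this to $x^sy_j$ proves \eqref{eq:claim}.

We have $\delta\ge w+2$ on $\m\fh$. So if an operator $D$ as in \eqref{eq:claim} is
decomposed according to \eqref{eq:split}, its second summand has $\delta\ge w+2$, and
it lies in $x\fh$ by Lemma~\ref{lem:high}. Hence $D\in\m\fh$, and therefore
\begin{equation}\label{eq:incl}
\m^{\ell+1}V\subseteq\m\fh f .
\end{equation}

Put $l=\max\{\ell,1\}$ and $V'=\m^{\ell+l}V$. By \eqref{eq:incl}, each $g\in V'$ is a
finite sum $\sum c_\nu D^{(\nu)}f$ with $c_\nu\in\m^l$ and $D^{(\nu)}\in\fh$. Choose
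arcs $\gamma^{(\nu)}_t$ as in the definition of $\fh$ with velocities $D^{(\nu)}$, and
let $\gamma_t$ be the composite of the arcs $\gamma^{(\nu)}_{c_\nu t}$. The coefficients
$D_k$ of the $\gamma^{(\nu)}_t$ map $f$ into $V$ and preserve all ideals $\m^jV$. By
\eqref{eq:subst}, the coefficient of $t^k$ in $\gamma_tf$ is therefore $g$ for $k=1$,
and it lies in $\m^{kl}V\subseteq V'$ for $k\ge2$. Thus $\fh(\fa,V')f=V'$, and
Lemma~\ref{lem:arcs} gives
\[\dK(f)\le r+w+\ell+l .\]
This proves the assertion unless $\ell=0$ and $w=\eps$.

In the remaining case, $E\subseteq\fa\m^r$ and $\|E\|\le w$ force $E=\fa\m^r$. Each
$g\in V$ is then of the form $Df$ with $D\in\fe=\fe'$. Applying \eqref{eq:claim} to
$xD$ gives $\delta(D)\ge w+1$, so $D\in\fh$ by Lemma~\ref{lem:high}. Hence
$\fh(\fa,V)f=V$ and $\dK(f)\le r+w$.
\end{proof}

From now on $r$ has the value given in \eqref{eq:numbers}.

\begin{proposition}\label{prop:colength}
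Let $o\ge3$ and let $\fa$ be admissible. Then $\dim_K\m^{r+1}/E_\fa$ is at most
$\tau(f)-\tau_0$ if $i\ge1$, and at most $\tau(f)-\tau_0+1$ if $i=0$.
\end{proposition}
\begin{proof}
We have $\dim R/E_\fa\le\tau(f)+\dim\cD/\fe_\fa$. If $i=0$, the claim follows from
$\dim\cD/\fg_1=1+n+n^2$ and $\tau_0=\dim R/\m^{o+1}-n-n^2$. Let $i\ge1$. We have to show
\begin{equation}\label{eq:goal}
\dim\cD/\fe_\fa\le\dim R/\m^{r+1}-\tau_0 .
\end{equation}
We use coordinates adapted to $\fa$, and also write them as $x_1,\dots,x_n$.

\emph{Step 1. Koszul relations are integrable.} For $g\in W_\fa$ let
$\fk(g)\subseteq\cD$ be generated by the operators $g\partial_{x_j}-g_{x_j}$ and
$g_{x_k}\partial_{x_j}-g_{x_j}\partial_{x_k}$. Each of them is the velocity of an arc
that fixes $g$ and is the identity modulo $\tj(g)$, as we now show.

For the first kind, the substitution $x_j\mapsto x_j+tg$ multiplies $g$ by a unit, and
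we take $u$ to be its inverse. For the second kind we use Tougeron's device. Write
$g(\mathbf x+z)=g+\nabla g^Tz+z^TQ(\mathbf x,z)z$ with a matrix $Q$ of power series.
Given a constant alternating matrix $A_0$, solve
\[A=tA_0-A^TQ(\mathbf x,A\nabla g)A\]
by $t$-adic iteration. Then $g(\mathbf x+A\nabla g)=g+t\nabla g^TA_0\nabla g=g$.

Since $\tj(g)\subseteq\fa\cap\m^2$, these arcs preserve $\fa$. So $\fk(g)$ is contained
in the module $\fh_\fa$ formed for $g$.

\emph{Step 2. The count for a cone.} Let $F$ be a general form of degree $o$ in
$\fp^2$, and let $J\subset S$ be generated by $F$ and its partial derivatives. Being
singular at a given point of $\mathbb P^{n-1}$ other than $P=(1:0:\dots:0)$ imposes $n$
independent conditions on $F$. So $J$ defines a scheme $Z$ supported at $P$. The local
equation of $F$ at $P$ starts with a general quadratic form. Hence $Z$ has length $1$,
or length $2$ if $p=2$ and $n$ is even. In both cases $H^1_\m(S/J)_\nu=0$ for
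$\nu\ge1$.

Let $(C,\partial)$ be the Koszul complex of $F,F_{x_1},\dots,F_{x_n}$ over $S$, with
basis elements $e_0$ of degree $o$ and $e_1,\dots,e_n$ of degree $o-1$. The ideal $J$
has grade $n-1$. So $H_l(C)=0$ for $l\ge3$, and $H_2(C)$ is a shift of
$\operatorname{Ext}^{n-1}(S/J,S)$ (see \cite[\S1.6]{BH}). By local duality,
$H_2(C)_\nu$ is dual to $H^1_\m(S/J)_{\sigma+o-\nu}$, which vanishes for $\nu\le r$.
Taking Euler characteristics gives, for $\nu\le r$,
\begin{equation}\label{eq:euler}
\dim S_\nu-\dim(C_1/\partial C_2)_\nu=\dim(S/J)_\nu-\dim H_1(C)_\nu=h_\nu-h_{\nu-o}.
\end{equation}

We identify $C_1$ with the polynomial operators in $\cD$. Then $\theta$ is a cycle of
degree $o$. The complex $(C,\theta\wedge)$ is exact if $p\nmid o$. If $p\mid o$, its
cohomology is spanned by $e_1\wedge\dots\wedge e_n$ and $e_0\wedge\dots\wedge e_n$,
which lie in $C_l$ with $l\ge n$ and have degree $lo-n$. Since $i+n\le(n-1)o/2$, the
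complex is in any case exact at $C_{2k}$ in degrees $\le i+ko$.

We claim the following. If $\omega\in C_{2k}$ is homogeneous of degree $\le i+ko$ and
$\theta\wedge\omega\in\partial C$, then $\omega\in\theta\wedge C+\partial C$. This is
trivial for $2k>n+1$, and we use descending induction on $k$. Let
$\theta\wedge\omega=\partial\omega'$. Then $\theta\wedge\omega'$ is a cycle in
$C_{2k+3}$, hence a boundary. By induction $\omega'=\theta\wedge\alpha+\partial\beta$.
So $\theta\wedge(\omega+\partial\alpha)=0$, and the exactness just noted proves the
claim.

For $k=0$ the claim says that multiplication by $\theta$ embeds $(S/J)_\nu$ into
$H_1(C)_{\nu+o}$ for $\nu\le i$. With \eqref{eq:euler}, induction on $\nu$ gives
$\dim(S/J)_\nu\ge h_\nu$ for $\nu\le i$. Now $\cD/(\fk(F)+\fn)$ is the quotient of
$(C_1/\partial C_2)_{\le r}$ by the image of $S_i\theta$. Summing \eqref{eq:euler} we
find
\begin{equation}\label{eq:cone}
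\dim\cD/(\fk(F)+\fn)\le\dim R/\m^{r+1}-(h_{i+1}+\dots+h_r)-h_i .
\end{equation}
The right-hand side is that of \eqref{eq:goal}.

\emph{Step 3. Semicontinuity.} The ideal $\fa$ is admissible for $F$, and hence for all
$g=(1-c)f+cF$ with $c\in K$. For general $c$, the inequality \eqref{eq:cone} holds with
$g$ in place of $F$. By Step 1, \eqref{eq:goal} then holds for $g$. By
Lemma~\ref{lem:arcs}, the codimension of $\fh_\fa$ for $f$ is at most that for $g$. By
Lemma~\ref{lem:high}, the intersection $\fh_\fa\cap\fn$ is the same for $f$ and $g$.
Hence \eqref{eq:goal} holds for $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Since $\|E\|\le\dim\m^{r+1}/E$, part (a) follows from
Propositions~\ref{prop:criterion} and~\ref{prop:colength}. For (b) apply
Proposition~\ref{prop:criterion} with $r=o$. In that case $\fe_\fa=\fg_1$ and
$E_\fa=\m f+\m^2\jj(f)$ for every admissible $\fa$.
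\end{proof}

\begin{remark}
(a) If $\m^{k+2}\subseteq\m f+\m^2\jj(f)$, the bound in Theorem~\ref{thm:contact}(b) is
at most $2k-o+2$. So it contains the criterion of \cite{BGM}, and it gains one for each
degree $\nu>o$ with $H(\nu)=1$.

(b) For $n=2$ and $o\ge6$ we have $r=\lfloor3o/2\rfloor-2$ and
$\tau_0=\lfloor(3o^2-2o-4)/4\rfloor$, so that
\[\dK(f)\le\tau(f)-\Big\lceil\frac{(o-2)(3o-2)}4\Big\rceil .\]
For $n=2$ and $o=3,4,5$ the bounds are $\tau$, $\tau-4$ and $\tau-9$. The first is
within one of the optimum, since $D_k$ has determinacy $\tau-1$ over $\mathbb C$.
\end{remark}

\section{Right determinacy}

\begin{theorem}\label{thm:right}
Let $f\in\m^2$ have order $o$ and $\mu(f)=(o-1)^n+e<\infty$. Then
\[
\dR(f)\le e+\max\Big\{\sigma,\ o,\ o-1+\Big\lceil\frac e{p-1}\Big\rceil\Big\},
\]
where the last entry is omitted if $p=0$.
\end{theorem}
\begin{proof}
Let $s-1$ be the asserted bound and put $M=s-e-o$. Then $M\ge1$, and $o+pM\ge s$ if
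$p>0$. Lemma~\ref{lem:noether} below, with $d=o-1$, gives
$\m^{\sigma+e+1}\subseteq\m^{\sigma-o+2}\jj(f)$. Hence $\m^s\subseteq\m^{M+1}\jj(f)$,
and each $g\in\m^s$ equals $\xi f$ for a derivation $\xi\in\fg_M$.

We use the truncated exponential $\varphi_j=\sum_{k<p}t^k\xi^k(x_j)/k!$ (compare
\cite{Ker}), or the full series if $p=0$. Modulo $t^p$, the operator
$\sum_{k<p}t^k\xi^k/k!$ is a continuous ring homomorphism, so it agrees with the arc
$\gamma_t$ defined by the $\varphi_j$. For $1\le k<p$ (all $k\ge1$ if $p=0$) the
coefficient of $t^k$ in $\gamma_tf$ is therefore $\xi^{k-1}g/k!\in\m^s$. For $k\ge p>0$
it lies in $\m^{o+kM}\subseteq\m^s$. Now apply Lemma~\ref{lem:arcs}(b) with $\fa=\m$ and
$V=\m^s$.
\end{proof}

Over $\mathbb C$, and without the power of $\m$ on the right, estimates like the next
one go back to P{\l}oski \cite{Plo}. Its proof combines the Frobenius proof of Skoda's
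theorem \cite{HT} with a volume estimate in the manner of \cite{FEM}.

\begin{lemma}\label{lem:noether}
Let $d\ge1$ and let $I\subseteq\m^d$ be generated by $n$ elements, with
$\dim_KR/I=d^n+e$. Then
\[\m^{n(d-1)+e+1}\subseteq\m^{(n-1)(d-1)}I .\]
\end{lemma}
\begin{proof}
Hypothesis and conclusion are rank conditions on a sufficiently high jet of the
generators. So the counterexamples form a constructible set defined over $\mathbb Z$,
and it suffices to treat $p>0$.

Put $J=\m^{(n-1)(d-1)}I$, and write $\In$ for leading ideals with respect to a local
degree ordering. If the assertion fails, there is a monomial
$\mathbf x^\beta\notin\In(J)$ with $|\beta|=n(d-1)+e+1$. For a power $q$ of $p$ the
pigeonhole principle gives
\[
I^{nq}\subseteq I^{[q]}I^{(n-1)q}\subseteq I^{[q]}\m^{(n-1)dq}\subseteq J^{[q]},
\]
where $[q]$ denotes the Frobenius power. The inclusion
$\In(J)^{[q]}\subseteq\In(J^{[q]})$ is an equality, since both ideals have colength
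$q^n\dim R/J$. With $\mathbf1=(1,\dots,1)$ and $z=(\beta+\mathbf1)/n$ we conclude that
\begin{equation}\label{eq:out}
\mathbf x^{nqz-\mathbf1}\notin\In(I^{nq})\quad\text{for all }q .
\end{equation}

Let $\Omega\subset\mathbb R^n$ consist of the points that exceed some $\alpha/m$, with
$m\ge1$ and $\mathbf x^\alpha\in\In(I^m)$, in every coordinate. This set is open, convex
and stable under adding non-negative vectors. It does not contain $z$. Indeed,
$z>\alpha/m$ would give $\lceil nq/m\rceil\alpha\le nqz-\mathbf1$ for large $q$,
contradicting \eqref{eq:out}. So there is a non-zero $\lambda\ge0$ with
$\lambda\cdot\zeta\ge\lambda\cdot z$ for all $\zeta\in\overline\Omega$. Put
\[
U=\{\zeta\in\mathbb R_{\ge0}^n\mid|\zeta|<d\ \text{ or }\ \lambda\cdot\zeta<\lambda\cdot z\}.
\]
No exponent of $\In(I^m)$ lies in $mU$. Hence $n!\operatorname{vol}U$ is at most the
multiplicity of $I$, which is $d^n+e$. In particular all $\lambda_j$ are positive.

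Let $b=(d-1)\beta/|\beta|$. Then $n(z-b)=\mathbf1+c$ with $c\ge0$ and $|c|=e+1$. Consider
the simplex $\Delta=\{\zeta\ge0\mid\lambda\cdot\zeta<\lambda\cdot(z-b)\}$. By the
inequality of arithmetic and geometric means,
\[
n!\operatorname{vol}\Delta=\frac{(\lambda\cdot(z-b))^n}{\lambda_1\cdots\lambda_n}
\ge\prod_j(1+c_j)\ge e+2 .
\]
The set $U$ contains the disjoint sets $\{\zeta\ge0\mid|\zeta|<d\}$ and
$b+\{\zeta\in\Delta\mid|\zeta|\ge1\}$. So $n!\operatorname{vol}U\ge d^n+e+1$, a
contradiction.
\end{proof}

\section{Extremal singularities}

Our examples arise, as in Yomdin's series, by adding powers of $x$ to a polynomial that
is singular along the $x$-axis. We keep the coordinates $x,y_1,\dots,y_{n-1}$, and write
$\fp=\langle y_1,\dots,y_{n-1}\rangle$ in both $R$ and $S$.

\begin{theorem}\label{thm:sharpK}
Let $o\ge3$, $(n,o)\ne(2,3)$ and $\eps\ge0$. Suppose that $p=0$, or that $p>\sigma$ and
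$p\nmid\eps+1$. Then there is a polynomial $f$ of order $o$ with
\[\tau(f)=\tau_0+\eps\qquad\text{and}\qquad\dK(f)=\eps+\max\{r,o+1\}.\]
\end{theorem}

We need two lemmas. The first rules out inseparable orbit maps.

\begin{lemma}\label{lem:lift}
Let $f\in\m^2$ be a polynomial with finite Milnor, respectively Tjurina, number. If
$p>0$, assume that $f$ lifts to a polynomial $\tilde f$ of order $\ge2$ over the Witt
vectors of $K$ for which this number is the same. If $f$ is right, respectively contact,
$k$-determined, then $\m^{k+1}$ lies in $\jj(f)$, respectively $\tj(f)$.
\end{lemma}
\begin{proof}
We treat contact equivalence; the other case is the same. In a high jet space, the
tangent space to the orbit of $f$ contains the image of $T=\langle f\rangle+\m\jj(f)$,
which has codimension at most $\tau+n$. In characteristic zero the two spaces coincide.
There the codimension is exactly $\tau+n$, because a vector field tangent to an isolated
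singularity vanishes at the origin. The codimension of an orbit cannot drop under
specialisation from $\tilde f$ to $f$. So in either case the tangent space is the image of
$T$. It contains the image of $\m^{k+1}$ if $f$ is $k$-determined.
\end{proof}

Call a graded $K[L]$-module $M$ of finite length, with $\deg L=1$, \emph{centred at $z$}
if $L^a\colon M_\nu\to M_{\nu+a}$ is injective for $2\nu+a\le2z$ and surjective for
$2\nu+a\ge2z$. Equivalently, $M$ is a direct sum of cyclic modules whose degrees are
symmetric about $z$. We use the strong Lefschetz theorem in the following form. An Artinian
monomial complete intersection of socle degree $t$ is centred at $t/2$ for the sum $L$ of
the variables, provided that $p=0$ \cite{Sta} or $p>t$ \cite[Thm.~3.1]{PT}.

\begin{lemma}\label{lem:lefschetz}
Under the hypotheses of Theorem~\ref{thm:sharpK} there are a form $F\in\fp^2$ of degree
$o$ and a linear form $L\in\fp$ such that
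\begin{enumerate}
\item[(i)] $\dim\big(S/(\jj(F)+\langle L^{o+1}\rangle)\big)_\nu\le h_\nu-h_{\nu-o-1}$
for $\nu\le r$;
\item[(ii)] $\fp$ and $\jj(F)+L^{o+1}\fp$ agree in degree $r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses give $o\le r\le\sigma$ and $\sigma+o-1\le2r\le\sigma+o$. Put $k=o-2$,
$q_j=(x+y_j)^k$ and $g_j=\int_0^{y_j}z(x+z)^k\,dz$. Then $\partial_{y_j}g_j=y_jq_j$, and
integration by parts shows that
\[\partial_xg_j=y_j\rho_j\equiv x^{k+1}/(k+1)\pmod{q_j}\]
for a form $\rho_j$ of degree $k$. For $c\in K$ let $J_c\subseteq\fp$ be generated by
\[
y_mq_m\quad\text{and}\quad q_1\cdots q_{m-1}\sum_{j\ge m}c^{j-m}y_j\rho_j,
\qquad 1\le m\le n-1 .
\]
For $c\ne0$ this is the Jacobian ideal of $F=\sum_jc^{j-1}g_j$. By semicontinuity it
suffices to prove (i) and (ii) with $J_0$ in place of $\jj(F)$, for a general linear form
$L\in\fp$.

Put $B=K[x,y_m]/\langle q_m,x^a\rangle$ and
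\[A_{m,a}=B[y_{m+1},\dots,y_{n-1}]/\langle y_jq_j\mid j>m\rangle,\]
and let $y_1,\dots,y_{m-1}$ act on it by zero. We claim that $A_{m,k+1}$ is centred at
$((n-m+1)k-1)/2$, and that $y_mA_{m,mk+1}$ is centred at $\sigma/2$.

The algebra $B$ is a monomial complete intersection in $-x$ and $x+y_m$, so it is centred
as a $K[y_m]$-module. Hence so is $y_mB$, with its centre raised by $1/2$. The algebra
$A_{m,a}$ is free over $B$. Rescaling the $y_j$ with $j>m$ degenerates the relations
$y_jq_j$ flatly to $y_j^{k+1}$. In the limit, both modules in the claim are direct sums of
shifted monomial complete intersections in $y_m,\dots,y_{n-1}$, of socle degree at most
$\sigma$ and with the stated centres. Being centred is an open condition, so the claim
follows.

For (i), filter $S/J_0$ by the ideals $\langle q_1\cdots q_{m-1}\rangle$, $1\le m\le n$.
For $m<n$ the $m$-th factor is a quotient of $A_{m,k+1}$ with degrees raised by $(m-1)k$.
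This shifted module has centre at least $(\sigma-1)/2$. The last factor is a quotient of
$K[x]$ with degrees raised by $(n-1)k>r-o-1$. On each of these $n$ modules, $L^{o+1}$ is
therefore injective from degree $\nu-o-1$ to degree $\nu$ for $\nu\le r$. With
$[a]=1+t+\dots+t^{a-1}$, their Hilbert series add up to
\[
\sum_{m=1}^{n-1}t^{(m-1)k}[k][k+1]^{n-m}+\frac{t^{(n-1)k}}{1-t}
=[k+1]^n+\frac{t^{\sigma+1}}{1-t}.
\]
Adding the dimensions of the cokernels of $L^{o+1}$ gives (i).

For (ii), filter $\fp/J_0$ by the ideals $\langle y_1,\dots,y_m\rangle$. The $m$-th factor
is generated by $y_m$. It is annihilated by $y_1,\dots,y_{m-1}$, by $q_m$ and by
$x^{(m-1)k}\rho_m$. The last element generates the annihilator of $y_m$ in $A_{m,mk+1}$, so
the factor is a quotient of $y_mA_{m,mk+1}$. Since $2(r+1)-(o+1)\ge\sigma$, the map
$L^{o+1}$ is onto the degree $r+1$ part of each factor. This gives (ii).
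\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharpK}]
Put $f_0=F+L^{o+1}\in\fp^2$, so that $\theta f_0=L^{o+1}$. Let $N=o+1+\eps$ and
$f=f_0+cx^N$ with $c\in K$ general. By (ii) and Nakayama's lemma,
\[\fp\m^r=\m^{i+2}\jj(f_0)+(\fp\cap\m^i)L^{o+1}.\]
Applying this to $x^iL^{o+1}$, we find $D=(x^i-b)\theta-\xi$ with $b\in\fp\cap\m^i$,
$\xi\in\fg_{i+1}$ and $Df_0=0$. So $\tj(f)$ contains $D(x^N)$. The initial form of this
series has degree $N+i=r+\eps+1$ and is congruent to $(\eps+1)x^{N+i}$ modulo $\fp$.

The ideal of initial forms of $\tj(f)$ contains this form, the ideal $\jj(F)$, and the
degree $o+1$ part of $\theta f$. The latter is $L^{o+1}$ if $\eps>0$ and
$L^{o+1}+cx^{o+1}$ if $\eps=0$. By Lemma~\ref{lem:lefschetz} and semicontinuity in $c$, the
Hilbert function of $R/\tj(f)$ is at most
\begin{equation}\label{eq:hf}
h_\nu-h_{\nu-o-1}\ \ (\nu\le r),\qquad1\ \ (r<\nu\le r+\eps),\qquad0\ \ (\nu>r+\eps).
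\end{equation}
Hence $\tau(f)\le\tau_0+\eps$.

If $i=0$, then $\dK(f)\ge N$, because $f_0$ is not isolated. By
Theorem~\ref{thm:contact}, both inequalities are then equalities.

Let $i\ge1$. The ideal $\fa=\fp+\langle x^{\eps+1}\rangle$ is admissible for $f$, and
$E_\fa\subseteq\fa\m^r$. So Proposition~\ref{prop:colength} gives
$\tau(f)\ge\tau_0+\eps$, and \eqref{eq:hf} is the exact Hilbert function. Its value at $r$
is positive by (i), since $\jj(F)+\langle L^{o+1}\rangle\subseteq\fp$. Thus
$\m^{r+\eps}\not\subseteq\tj(f)$.

If $p>0$, lift $F$, $L$ and $c$ to the Witt vectors, keeping $F\in\fp^2$ and $L\in\fp$.
The lift $\tilde f$ satisfies $\tau(\tilde f)\le\tau(f)$ by semicontinuity, and
$\tau(\tilde f)\ge\tau_0+\eps$ by Proposition~\ref{prop:colength}. Now
Lemma~\ref{lem:lift} gives $\dK(f)\ge r+\eps$, and Theorem~\ref{thm:contact} gives
equality.
\end{proof}

We turn to right equivalence. The last part of the next proof reduces to the phenomenon in
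one variable studied in \cite{Ngu}.

\begin{theorem}\label{thm:sharpR}
Let $o\ge3$, $e\ge1$ and $p\nmid o(o+e)$, and let $n$ be odd if $p=2$. For $p>0$ let $o'$ be
the least integer above $o$ that is divisible by $p$ but not by $p^2$. Then there is a
polynomial $f$ of order $o$ with $\mu(f)=(o-1)^n+e$ and
\[
\dR(f)\ge e+\max\Big\{\sigma,\ o,\ o-1+\Big\lceil\frac{e-(o'-o)}{p-1}\Big\rceil\Big\},
\]
where the last entry is omitted if $p=0$. Since $o'-o<2p$, this differs from the bound of
Theorem~\ref{thm:right} by at most $3$.
\end{theorem}
\begin{proof}
Let $F$ be a general form of degree $o$ in $\fp^2$. By Euler's formula and Step 2 of the
proof of Proposition~\ref{prop:colength}, its critical locus is the $x$-axis. Moreover,
$F(0,y)$ has an isolated critical point, and the coefficient of $x^{o-2}$ in $F$ is a
quadratic form with invertible Hessian. So $A=R/\langle F_{y_1},\dots,F_{y_{n-1}}\rangle$
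defines a union of lines of total multiplicity $(o-1)^{n-1}$. The $x$-axis occurs with
multiplicity one, and it is the only one of these lines on which $F_x$ vanishes.

First let $f=F+x^{o+e}$. Adding up the orders of $f_x$ on the lines gives
$\mu(f)=(o-1)^n+e$, and the same holds for a lift of the same shape. Since $F$ is not
isolated, $\dR(f)\ge o+e$.

Write $F_{y_j}=\sum_ka_{jk}y_k$ with forms $a_{jk}$. The determinant $\Delta=\det(a_{jk})$
generates the annihilator of $\fp$ in $A$ (see \cite[\S2.3]{BH}), and
$v(\Delta)=\deg\Delta=(n-1)(o-2)$. Suppose that $\Delta x^{o+e-2}=af_x$ in $A$. As $f_x$ is a
non-zerodivisor, $\fp a=0$, so $\Delta$ divides $a$. This contradicts $v(f_x)=o+e-1$. Hence
$\m^{\sigma+e}\not\subseteq\jj(f)$, and Lemma~\ref{lem:lift} gives $\dR(f)\ge\sigma+e$.

It remains to treat the last entry. Put $M=\lceil(o+e-o')/(p-1)\rceil-1$ and $s=o+e+M$. We
may assume $M\ge1$. Note that $M<e$, and that $M$ is the largest integer with
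$o'+pM<o+e+M$. Now let
\[f=F+\phi(x),\qquad\phi=x^{o'}+x^{o+e}.\]
This has the same Jacobian ideal as before. We show that $f$ is not right equivalent to
$f+x^s$, so that $\dR(f)\ge s$.

Suppose that $f\circ\Psi=f+x^s$, and put $(X,Y)=\Psi(t,0)$. The linear part of $\Psi$
preserves $F$, and hence the $x$-axis. So $\ord X=1$ and $\ord Y\ge2$. By the chain rule, all
$F_{y_j}(X,Y)$ have order at least $o+e-1$. As the Hessian is invertible, the least of these
orders is $o-2+\ord Y$. Thus $\ord Y\ge e+1$ and $\ord F(X,Y)\ge o+2e>s$. Consequently
$\phi(X)-\phi(t)$ has order exactly $s$.

Write $X=\zeta t(1+\eta)$ with $m=\ord\eta\ge1$. We have $o'<o+e<s$, and $X^{o'}$ is a series
in $t^p$. Comparing coefficients therefore gives $\zeta^{o'}=\zeta^{o+e}=1$. So
$X^{o'}-t^{o'}$ has order $o'+pm$, and $X^{o+e}-t^{o+e}$ has order $o+e+m$. If $m\le M$, their
sum has order $o'+pm<s$. If $m>M$, both orders exceed $s$. Either case is a contradiction.
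\end{proof}

\begin{thebibliography}{HYYZ}
\bibitem[BGM]{BGM} Y.~Boubakri, G.-M.~Greuel, T.~Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. \textbf{25} (2012), 61--85; arXiv:1005.4503.
\bibitem[BPW]{BPW} J.~W.~Bruce, A.~A.~du Plessis, C.~T.~C.~Wall, \emph{Determinacy and unipotency}, Invent. Math. \textbf{88} (1987), 521--554.
\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
\bibitem[CCG]{CCG} F.~Catanese, C.~Ciliberto, C.~Galati, \emph{A remark on isolated complex hypersurface singularities}, arXiv:2604.14729.
\bibitem[FEM]{FEM} T.~de Fernex, L.~Ein, M.~Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.
\bibitem[Gre]{Gre} G.-M.~Greuel, \emph{Hypersurface singularities in any characteristic}, arXiv:2602.02042.
\bibitem[GK]{GK} G.-M.~Greuel, H.~Kr\"oning, \emph{Simple singularities in positive characteristic}, Math. Z. \textbf{203} (1990), 339--354.
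\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.
\bibitem[GP]{GP} G.-M.~Greuel, T.~H.~Pham, \emph{On finite determinacy for matrices of power series}, arXiv:1609.05133.
\bibitem[HT]{HT} N.~Hara, S.~Takagi, \emph{On a generalization of test ideals}, Nagoya Math. J. \textbf{175} (2004), 59--74.
\bibitem[HYYZ]{HYYZ} C.~Hu, S.~S.-T.~Yau, L.~Yu, H.~Zuo, \emph{Sharp minima of higher Milnor and Tjurina numbers of isolated singularities}, arXiv:2611.12289.
\bibitem[Ker]{Ker} D.~Kerner, \emph{Orbits of the left-right equivalence of maps in arbitrary characteristic}, arXiv:2111.02715.
\bibitem[Mat]{Mat} H.~Matsumura, \emph{Integrable derivations}, Nagoya Math. J. \textbf{87} (1982), 227--245.
\bibitem[Ngu]{Ngu} H.~D.~Nguyen, \emph{The right classification of univariate power series in positive characteristic}, J. Singul. \textbf{10} (2014), 235--249.
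\bibitem[PT]{PT} H.~V.~N.~Phuong, Q.~H.~Tran, \emph{A new proof of Stanley's theorem on the strong Lefschetz property}, arXiv:2211.13548.
\bibitem[Plo]{Plo} A.~P{\l}oski, \emph{On the Noether exponent}, Bull. Soc. Sci. Lett. {\L}\'od\'z \textbf{40} (1990).
\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.
\bibitem[Svo]{Svo} Y.~Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092.
\end{thebibliography}

\end{document}
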